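\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Ques}[Theo]{Question}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\SI}{{\rm SI}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\rep}{{\rm rep}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Schur-tame algebras and products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible component of a moduli space of semistable modules over a Schur-tame algebra, and in particular over a tame algebra, is a product of projective spaces. This settles a conjecture of Carroll and Chindris, in any characteristic. The same conclusion holds as soon as the number of parameters of the bricks is bounded, and it holds for an arbitrary algebra when the weight is tame. The proof compares the stable modules with the cokernel of a general projective presentation. We show that this cokernel maps onto the sum of the stable modules on which its determinantal semi-invariant vanishes. For a tame algebra, we also treat the irreducible components of the module varieties. In characteristic zero, the semi-invariants on such a component whose weights are multiples of a given weight form the coordinate ring of a Segre-Veronese variety.
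\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. Given a weight $\theta$ and a dimension vector $d$, King \cite{King} constructed a projective variety $\M(A,d)$ which parametrizes the $\theta$-semistable modules of dimension vector $d$, up to their stable factors. For the path algebra of a tame quiver, these varieties are products of projective spaces; see \cite{SW, DL}. It has been conjectured that the irreducible components of $\M(A,d)$ are products of projective spaces whenever $A$ is tame, or even \emph{Schur-tame}, which means that only the bricks are required to come in one-parameter families; see Carroll and Chindris \cite{CC2}, and also \cite{CK, CCKW}. This was proven for tame quasi-tilted algebras by Bobi\'nski \cite{Bob}, following Chindris \cite{Chi}. It is also known for acyclic gentle algebras \cite{CC1, CC2}, for special biserial algebras \cite{CCKW} and for clannish algebras \cite{Gil}. The general results that we know of stop short of it. In characteristic zero, a component whose general point is stable is a point or a rational curve \cite{CC2}, and the decomposition theorem of Chindris and Kinser \cite{CK} then shows that the normalization of any component is a product of projective spaces. What is missing is the normality of the components. For special biserial algebras, this is deduced from the normality of certain module varieties, a property that is not available in general.

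A related situation appears in the work of Paquette and Weyman \cite{PW} on an isotropic Schur root $\delta$ of an acyclic quiver. They study the category perpendicular to $\delta$ by relating each of its simple objects to a representation of dimension vector $\delta$. They find that only one family of simple objects moves, and that this family lies in a tame subcategory, even if the quiver is wild. The determinantal semi-invariants are then governed by that subcategory. We also use perpendicularity and determinantal semi-invariants, for algebras with relations. A role similar to that of the representation of dimension vector $\delta$ is played by the cokernel $C_f$ of a general presentation $f$ of weight $\theta$, in the sense of Derksen and Fei \cite{DF}. On a curve of stable modules, all but finitely many points are perpendicular to $f$, and the others are the zeros of the determinantal semi-invariant $c^f$. In the tame hereditary case, the modules at these zeros are direct summands of $C_f$. We prove that, in our setting, their direct sum is still a quotient of $C_f$ (Proposition \ref{PropSurj}). The exceptional sequences of \cite{PW} cannot be used for this. Instead, we observe that the image of $C_f$ in that direct sum is a sum of bricks, and that these bricks would depend on too many parameters if the image were proper. It follows that the zeros of $c^f$ move independently when $f$ varies, so that the $c^f$ span a very ample complete linear system on the expected product of projective spaces. No normality assumption is needed.

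This gives the conjecture for all Schur-tame algebras, in any characteristic (Theorem \ref{MainTheo} and Corollary \ref{CorMain}). The hypothesis that we really use is weaker, and we get a dichotomy: either all components of all moduli spaces of $A$ are products of projective spaces, or $A$ has families of bricks with arbitrarily many parameters. The theorem also applies to any algebra when the weight $\theta$ is tame, a condition satisfied by the weights considered in \cite{PW}. In the last section, we turn to the image in $\M(A,d)$ of an irreducible component $Z$ of the module variety. This image need not be a component of $\M(A,d)$. We show that it is a product of projective spaces when $A$ is tame, and we then compute the ring $\bigoplus_{n \ge 0} \SI(Z)_{n\theta}$ in characteristic zero (Theorem \ref{TheoTame}). An example shows that this last result does not extend to Schur-tame algebras.

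\section{Preliminaries}

Throughout, $k$ is algebraically closed of arbitrary characteristic, and $A = kQ/I$ where $Q$ is a finite quiver and $I$ is an admissible ideal. Modules are finite dimensional and are identified with representations of the bound quiver. Varieties are reduced, but they may be reducible. A property holds for a \emph{general} point of an irreducible variety if it holds on a dense open subset.

\subsection{Families of bricks} For a dimension vector $d$, we write $|d|$ for the sum of its entries and $\rep(A,d)$ for the affine variety of modules of dimension vector $d$, with its action of $\GL(d)$. A \emph{family} $(N_t)_{t \in T}$ of modules over a variety $T$ is a morphism from each connected component of $T$ to some $\rep(A,d)$. For two families, the function $(t,t') \mapsto \dim \Hom(N_t, N'_{t'})$ is upper semicontinuous.

A \emph{brick}, or Schur module, is a module whose endomorphism ring is $k$. We say that \emph{the bricks of $A$ depend on at most $p$ parameters} if, for every $d$, some family over a variety of dimension at most $p$ contains every brick of dimension vector $d$, up to isomorphism. The algebra $A$ is \emph{Schur-tame} if this holds with a finite disjoint union of points and open subsets of the affine line. It is \emph{tame} if the same is true for the indecomposable modules. Thus a tame algebra is Schur-tame, and the bricks of a Schur-tame algebra depend on at most one parameter.

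\subsection{Moduli spaces} We fix a weight $\theta \in \mathbb{Z}^{Q_0}$ and put $\theta(M) = \sum_x \theta_x \dim M_x$. A module $M$ is \emph{semistable} if $\theta(M)=0$ and $\theta(M') \le 0$ for all submodules $M'$. The semistable modules form an exact abelian subcategory closed under extensions. Its simple objects are the \emph{stable} modules, and these are bricks. The composition factors in this subcategory are called \emph{stable factors}.

For a closed $\GL(d)$-stable subvariety $Z$ of $\rep(A,d)$, let $\SI(Z)_\theta$ be the space of regular functions $c$ on $Z$ such that $c(gM) = \prod_x \det(g_x)^{-\theta_x}c(M)$. The moduli space is
$$\M(A,d) = {\rm Proj} \bigoplus_{n \ge 0} \SI(\rep(A,d))_{n\theta}.$$
It does not change if $\theta$ is replaced by a positive multiple. By \cite{King}, it is a projective variety, the natural map $\pi: \rep(A,d)^{ss} \to \M(A,d)$ from the semistable locus is a good quotient, and two modules have the same image if and only if they have the same stable factors, with multiplicities. The stable modules give an open subset $\M(A,d)^s$. The group $\GL(d)/k^*$ acts freely on the stable locus, so $\pi$ is a principal bundle over $\M(A,d)^s$ by \cite[Proposition 0.9]{MFK}. In particular, it has sections there, locally in the \'etale topology. Restricting semi-invariants to direct sums defines morphisms
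$$\oplus: \M(A,d') \times \M(A,d'') \to \M(A,d'+d'').$$

\subsection{Presentations and determinantal semi-invariants} Let $P(x)$ be the indecomposable projective module with $\Hom(P(x),M) = M_x$. Put
$$P_0 = \bigoplus_{\theta_x > 0} P(x)^{\theta_x}, \qquad P_1 = \bigoplus_{\theta_x<0} P(x)^{-\theta_x}, \qquad H = \Hom(P_1,P_0).$$
The elements of $H$ are the \emph{presentations of weight $\theta$}. For $f \in H$, we let $C_f$ be its cokernel. For any module $M$, the linear map
$$\Hom(f,M): \Hom(P_0,M) \to \Hom(P_1,M)$$
has kernel $\Hom(C_f,M)$, and the dimensions of its source and target differ by $\theta(M)$. If $\theta(d)=0$, its determinant is a function $c^f \in \SI(\rep(A,d))_\theta$ which depends polynomially on $f$; see \cite{Sch1, DW, DF}. We have $c^f(M) \ne 0$ if and only if $\Hom(C_f,M)=0$. We then say that $M$ is \emph{perpendicular} to $f$. Moreover, $c^f(M \oplus N) = \pm c^f(M)c^f(N)$, with a sign that depends only on the dimension vectors.

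\section{Quotients of a general presentation}

In this section, the algebra $A$ is arbitrary. We collect what we need about the modules that are quotients of $C_f$ for a general $f$. The first lemma is a dimension count of the kind used by Schofield \cite{Sch2} and Crawley-Boevey \cite{CB2} for quivers. It will be applied several times.

\begin{Lemma} \label{LemmaCount}
Let $(N_t)_{t \in T}$ be a family of modules such that
$$\dim \End(N_t) - \theta(N_t) > \dim T \quad \text{for all } t \in T.$$
Then, for a general $f \in H$, no $N_t$ is a quotient of $C_f$.
\end{Lemma}

\begin{proof}
We may assume that $T$ is irreducible. The $N_t$ then have a common dimension vector $e$. Let $h$ be the minimum of $\dim \End(N_t)$. Consider the variety $W$ of triples $(t,u,f)$, where $u: P_0 \to N_t$ is an epimorphism and $f \in H$ satisfies $uf=0$. Since $P_1$ is projective, the map $H \to \Hom(P_1,N_t)$ sending $f$ to $uf$ is onto for each pair $(t,u)$. Hence
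\begin{align*}
\dim W &\le \dim T + \dim \Hom(P_0,N_t) + \dim H - \dim \Hom(P_1,N_t)\\
&= \dim T + \theta(e) + \dim H.
\end{align*}
The group ${\rm Aut}(N_t)$ acts freely on the epimorphisms $u$, so every non-empty fiber of $W \to H$ has dimension at least $h$. The image of $W$ therefore has dimension at most $\dim H + \dim T + \theta(e) - h$, which is less than $\dim H$.
\end{proof}

\begin{Defn}
The weight $\theta$ is \emph{$n$-positive} if, for a general $f \in H$, every quotient $N$ of $C_f$ with $\dim N \le n$ satisfies $\theta(N) \ge 0$. Following \cite{DF, AI}, it is \emph{tame} if there are $f, f' \in H$ such that $\Hom(f',C_f)$ is surjective.
\end{Defn}

Taking direct sums, we see that the positive multiples of a tame weight are tame.

\begin{Exam}
Let $A=kQ$ with $Q$ acyclic, and let $\delta$ be an isotropic Schur root. Two general representations $V,V'$ of dimension vector $\delta$ satisfy $\Ext^1(V',V)=0$ by \cite{Sch2}. Using their minimal presentations, we find that the weight $\langle \delta, - \rangle$ given by the Euler form is tame. The weight $-\langle -,\delta\rangle$ studied in \cite{PW} equals $\langle \tau^{-1}\delta, - \rangle$, where $\tau$ is the Coxeter transformation, so it is tame as well.
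\end{Exam}

The next two lemmas are close to results of Fei \cite{Fei} and of Asai and Iyama \cite{AI}. We give the short proofs.

\begin{Lemma} \label{LemmaPositive}
Let $n$ be a positive integer.
\begin{enumerate}[$(1)$]
\item The weight $m\theta$ is $n$-positive for all large $m$.
\item If $\theta$ is tame, then it is $n$-positive.
\end{enumerate}
\end{Lemma}

\begin{proof}
There are finitely many dimension vectors $e$ with $|e| \le n$ and $\theta(e)<0$. If $m > \dim \rep(A,e)$ for all of them, then Lemma \ref{LemmaCount} applies to the weight $m\theta$ and to the families $T = \rep(A,e)$. This gives (1).

The map $\Hom(f',C_f)$ is onto if and only if $H = f\,\End(P_1) + \End(P_0)f'$, which is an open condition on $(f,f')$. So if $\theta$ is tame, a general $f$ admits such an $f'$. For every quotient $N$ of $C_f$, the map $\Hom(f',N)$ is then onto, and hence $\theta(N) \ge 0$.
\end{proof}

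\begin{Lemma} \label{LemmaImage}
Assume that $\theta$ is $n$-positive. There is a dense open subset $H^\circ$ of $H$ such that the following hold for all $f \in H^\circ$.
\begin{enumerate}[$(1)$]
\item Every morphism from $C_f$ to a semistable module of dimension at most $n$ has a semistable image.
\item Let $M_1, \ldots, M_s$ be stable modules, any two of which are equal or non-isomorphic, with $\sum_j \dim M_j \le n$. Let $\varphi_j: C_f \to M_j$ be morphisms such that those with a common target are linearly independent. Then the morphism $(\varphi_j): C_f \to \bigoplus_j M_j$ is onto.
\end{enumerate}
Moreover, any given semistable module of dimension at most $n$ is perpendicular to a general $f$.
\end{Lemma}

\begin{proof}
Let $H^\circ$ be an open set as in the definition of $n$-positivity. The image $J$ of a morphism as in (1) has $\theta(J) \ge 0$, being a quotient of $C_f$. It has $\theta(J) \le 0$, being a submodule of a semistable module. So $J$ is semistable. In (2), the image is thus a subobject of a semisimple object of the semistable category. If it is proper, then it is killed by a non-zero morphism from $\bigoplus_j M_j$ to one of the $M_j$. This is a linear relation among the $\varphi_j$ with that target, a contradiction.

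For the last statement, it is enough to treat a stable module $M$. By Lemma \ref{LemmaCount}, with $T$ a point, $M$ is not a quotient of $C_f$ for a general $f$. Then $\Hom(C_f,M)=0$ by (2).
\end{proof}

Suppose that $\theta$ is $n$-positive and that $|d| \le n$. By the last statement, the elements $c^f$, which have degree one, have no common zero on $\M(A,d)$. Hence the sheaf $L = \OO(1)$ on $\M(A,d)$ is invertible and ample, and it is generated by the sections $c^f$. Its pullback along $\pi$ is trivial, and these sections pull back to the functions $c^f$.

\section{The case of curves of stable modules}

In this section and the next one, we assume that at least one of the following conditions holds.
\begin{enumerate}
\item[(B)] The bricks of $A$ depend on at most $p$ parameters, for some integer $p \ge 1$.
\item[(T)] The weight $\theta$ is tame.
\end{enumerate}

By a \emph{$\theta$-curve}, we mean an irreducible closed curve in some $\M(A,d)$ that meets $\M(A,d)^s$. We do not assume that it is an irreducible component. Let us fix distinct $\theta$-curves $X_i \subseteq \M(A,d_i)$, for $1 \le i \le r$, with normalizations $\widetilde X_i$. In case (B), we choose an integer $n \ge (p+1)\max_i|d_i|$ and replace $\theta$ by a multiple that is $n$-positive. In case (T), we keep $\theta$, which is $n$-positive for every $n$. Let $L_i$ be the pullback of $L$ to $\widetilde X_i$, and let $a_i \ge 1$ be its degree. For a general $f$, the section $c^f$ of $L_i$ is non-zero. We denote its divisor by $D_i(f)$.

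We need some families of modules along these curves. For each $i$, choose a dense open subset $X_i^\circ$ of $X_i$ whose points are stable, are smooth on $X_i$, and lie on no other $X_j$. After shrinking it, we get a smooth irreducible affine curve $U_i$, a surjective \'etale map $q: U_i \to X_i^\circ$, and a family $(M_z)_{z \in U_i}$ with $\pi(M_z) = q(z)$. We may also assume that $U_i$ has a regular function $t$ whose differential vanishes nowhere. Let $U$ be the disjoint union of the $U_i$. For $x = q(z)$, we also write $M_x$ for $M_z$. Distinct points $x$ give non-isomorphic stable modules.

The family can be seen as an $A \otimes \OO(U)$-module $\N$, locally free over $\OO(U)$. For $z \in U$, with maximal ideal $\mm_z$, put $M_z[e] = \N/\mm_z^e\N$. The modules $M_z[2]$ form a family over $U$, since their matrices have as blocks those of $M_z$ and their derivatives with respect to $t$. They satisfy $\dim \End(M_z[2]) \ge 2$. Note that the exact sequence
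$$(*) \qquad 0 \to M_z \to M_z[2] \to M_z \to 0$$
does not split. Indeed, a splitting would make the family tangent at $z$ to the orbit of $M_z$, whereas the differential of $q$ is non-zero.

\begin{Lemma} \label{LemmaSimple}
For a general $f$, each divisor $D_i(f)$ is reduced and supported on $X_i^\circ$. For $x \in X_i^\circ$, the space $\Hom(C_f,M_x)$ has dimension one if $x \in D_i(f)$, and is zero otherwise.
\end{Lemma}

\begin{proof}
By Lemma \ref{LemmaImage}, a general $c^f$ does not vanish at the finitely many points of $X_i \setminus X_i^\circ$. By Lemma \ref{LemmaCount}, with $T=U$, a general $C_f$ has no quotient of the form $M_z \oplus M_z$ or $M_z[2]$. Take such an $f$ in $H^\circ$. Lemma \ref{LemmaImage}(2) gives $\dim \Hom(C_f,M_z) \le 1$ for all $z$, and the second statement follows.

Assume that $c^f$ vanishes to order $e \ge 2$ at $q(z)$. Let $\N_z$ be the localization of $\N$ at $z$ and let $\varpi$ be a uniformizer. The matrix of $\Hom(f,\N_z)$ has corank one modulo $\varpi$, so its Smith normal form is ${\rm diag}(1,\ldots,1,\varpi^e)$. Hence there is a morphism $u: P_0 \to \N_z$ that is non-zero modulo $\varpi$ and has $uf \equiv 0$ modulo $\varpi^2$. It induces a morphism $C_f \to M_z[2]$ whose image is semistable and maps onto the quotient $M_z$. Since $(*)$ does not split, this image is all of $M_z[2]$, a contradiction.
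\end{proof}

For $f$ as in the lemma, let $D(f)$ be the union of the $D_i(f)$. For each $x \in D(f)$, choose a non-zero morphism $\varphi_x: C_f \to M_x$. The following result is the main step of the paper.

\begin{Prop} \label{PropSurj}
For a general $f$, the morphism
$$\varphi = (\varphi_x): C_f \to \bigoplus_{x \in D(f)} M_x$$
is surjective.
\end{Prop}

\begin{proof}
The target has dimension $\ell = \sum_i a_i|d_i|$. In case (T), the weight is $\ell$-positive and Lemma \ref{LemmaImage}(2) applies. So assume (B), and put $s = p+1$.

We first impose one more condition on $f$. Choose a family $(J_b)_{b \in B}$, with $\dim B \le p$, that contains all bricks of dimension at most $\ell$. Let $B_0$ be the set of $b \in B$ such that $\Hom(J_b,M_z) \ne 0$ for only finitely many $z \in U$. This set is open. Indeed, by semicontinuity, its complement consists of those $b$ for which there is an $i$ with $\Hom(J_b,M_z) \neq 0$ for all $z \in U_i$. Put
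$$T = \{(b,z_1,\ldots,z_s) \in B_0 \times U^s \mid \Hom(J_b,M_{z_j}) \ne 0 \text{ for } 1 \le j \le s\}.$$
This is a closed subvariety of $B_0 \times U^s$ with finite fibers over $B_0$, so $\dim T \le p$. The modules $M_{z_1} \oplus \cdots \oplus M_{z_s}$ form a family over $T$. They have weight zero, and their endomorphism rings have dimension at least $s > p$. By Lemma \ref{LemmaCount}, none of them is a quotient of $C_f$ when $f$ is general. We fix such an $f \in H^\circ$, satisfying Lemma \ref{LemmaSimple}, and write $D = D(f)$.

Let $N$ be the target of $\varphi$ and let $J \subseteq N$ be its image. For every $z \in U$, the space $\Hom(J,M_z)$ embeds in $\Hom(C_f,M_z)$. Therefore, it vanishes if $q(z) \notin D$, and it is spanned by the projection $J \to M_x$ if $q(z) = x \in D$. It follows that every morphism $J \to N$ is the restriction of a unique element of $\End(N) = k^D$. In this way, $\End(J)$ is identified with a unital subalgebra of $k^D$. Such a subalgebra consists of the functions that are constant on the parts of some partition $D = D^1 \sqcup \cdots \sqcup D^v$. Its primitive idempotents give a decomposition
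$$J = J^1 \oplus \cdots \oplus J^v,$$
where $J^w$ is a brick, and is the image of $C_f$ in $\bigoplus_{x \in D^w} M_x$.

Suppose that some part $D^w$ contains $s$ distinct points $q(z_1), \ldots, q(z_s)$. The brick $J^w$ is isomorphic to some $J_b$. We have $b \in B_0$, since $\Hom(J^w,M_z) = 0$ unless $q(z) \in D$. Thus $(b,z_1,\ldots,z_s) \in T$. On the other hand, $M_{z_1} \oplus \cdots \oplus M_{z_s}$ has dimension at most $n$, so it is a quotient of $C_f$ by Lemma \ref{LemmaImage}(2). This contradicts the choice of $f$.

So every part has fewer than $s$ points. Lemma \ref{LemmaImage}(2) now gives $J^w = \bigoplus_{x \in D^w}M_x$ for all $w$, that is, $J=N$.
\end{proof}

We deduce that the zeros of $c^f$ move independently.

\begin{Prop} \label{PropDominant}
Each $\widetilde X_i$ is a projective line, and the rational map
$$H \dashrightarrow \prod_{i=1}^r \Sym^{a_i}\widetilde X_i, \qquad g \mapsto (D_1(g), \ldots, D_r(g)),$$
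is dominant.
\end{Prop}

\begin{proof}
Fix a general $f$. For $x \in D(f)$, the square matrix $\Hom(f,M_x)$ has corank one. Its kernel is spanned by the morphism $u_x: P_0 \to M_x$ that induces $\varphi_x$. Let $v_x$ be a non-zero linear form on $\Hom(P_1,M_x)$ that vanishes on its image. The adjugate matrix is a non-zero multiple of $u_x \otimes v_x$. By Jacobi's formula, the differential at $f$ of the function $g \mapsto c^g(M_x)$ is thus a non-zero multiple of the linear form
$$g \mapsto v_x(u_xg).$$
By Proposition \ref{PropSurj}, the morphism $(u_x): P_0 \to \bigoplus_x M_x$ is onto. As $P_1$ is projective, the map $H \to \bigoplus_x \Hom(P_1,M_x)$ sending $g$ to $(u_xg)$ is also onto. Hence these linear forms, for $x \in D(f)$, are linearly independent.

Consider the polynomial map $H \to \bigoplus_i H^0(\widetilde X_i,L_i)$ given by the restrictions of $c^g$. We have just shown that its differential at $f$, followed by evaluation at the points of $D(f)$, is surjective. The evaluation map $H^0(\widetilde X_i,L_i) \to k^{a_i}$ at the points of $D_i(f)$ is therefore onto, and its kernel is the line spanned by $c^f$. So $h^0(L_i) = a_i+1$. Subtracting $a_i-1$ points from $L_i$, we get a line bundle of degree one with two independent sections, whence $\widetilde X_i \cong \PP^1$. It also follows that the rational map from $H$ to $\prod_i \PP(H^0(\widetilde X_i,L_i)) = \prod_i \Sym^{a_i}\widetilde X_i$ has a surjective differential at $f$. So it is dominant.
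\end{proof}

\section{The components of the moduli spaces}

We keep the notation and the assumptions of Section 4. Let $m_1, \ldots, m_r$ be positive integers and let $F$ be a semistable module, possibly zero. We allow $r=0$. Let $d$ be the sum of $\sum_i m_id_i$ and of the dimension vector of $F$. We take the integer $n$ of Section 4 to be at least $|d|$. The morphism
$$\prod_{i=1}^r \widetilde X_i^{m_i} \to \M(A,d)$$
that forms the direct sum of all the coordinates and of $F$ is invariant under the permutations of the coordinates in each block. Since $\Sym^m \PP^1 = \PP^m$, it induces a morphism
$$\Sigma: \mathbf{P} = \PP^{m_1} \times \cdots \times \PP^{m_r} \to \M(A,d).$$
Morphisms of this kind are the subject of the decomposition theorem of \cite{CK}, where they are shown to be finite and birational onto their images.

\begin{Prop} \label{PropImmersion}
The morphism $\Sigma$ is a closed immersion. We have $\Sigma^*L \cong \OO(a_1,\ldots,a_r)$, and the sections $\Sigma^*c^g$, for $g \in H$, span $H^0(\mathbf{P},\Sigma^*L)$.
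\end{Prop}

\begin{proof}
We view $\PP^{m_i}$ as the space of binary forms of degree $m_i$, up to scalars. Evaluation at a point $x \in \widetilde X_i = \PP^1$ is a linear form $\lambda_x$ on this space, defined up to a scalar. Its divisor pulls back to $\sum_j {\rm pr}_j^*(x)$ on $\widetilde X_i^{m_i}$.

Let $g \in H$ be general, so that $c^g(F) \ne 0$. Since $c^g$ is multiplicative on direct sums, its pullback to $\prod_i \widetilde X_i^{m_i}$ has divisor $\sum_{i,j} {\rm pr}_{ij}^*D_i(g)$. Pullback of divisors along the finite surjection $\prod_i \widetilde X_i^{m_i} \to \mathbf{P}$ is injective. Hence $\Sigma^*L \cong \OO(a_1,\ldots,a_r)$ and, up to a non-zero scalar,
$$\Sigma^*c^g = \prod_{i=1}^r \prod_{x \in D_i(g)} \lambda_x.$$
Let $V$ be the span of the $\Sigma^*c^g$. For a tuple $(D_i) \in \prod_i \Sym^{a_i}\widetilde X_i$, the condition $\prod_i\prod_{x \in D_i}\lambda_x \in V$ is closed. It holds on a dense set by Proposition \ref{PropDominant}, so it always holds. For each $i$, the $\lambda_x$ span $H^0(\PP^{m_i},\OO(1))$, because a binary form that vanishes everywhere is zero. Therefore, these products span $H^0(\mathbf{P},\OO(a_1,\ldots,a_r))$.

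All the $a_i$ are positive, so $V$ is a very ample complete linear system. Thus the composition of $\Sigma$ with the morphism from $\M(A,d)$ to projective space defined by the $c^g$ is a closed immersion. Then $\Sigma$ is a closed immersion too.
\end{proof}

We can now prove our main result.

\begin{Theo} \label{MainTheo}
Let $A$ be a finite dimensional algebra and let $\theta$ be a weight. Assume that the bricks of $A$ depend on a bounded number of parameters, or that $\theta$ is tame. Let $d$ be any dimension vector. Then
\begin{enumerate}[$(1)$]
\item Every $\theta$-curve is isomorphic to $\PP^1$.
\item The variety $\M(A,d)^s$ has dimension at most one.
\item Every irreducible component of $\M(A,d)$ is isomorphic to a product of projective spaces.
\end{enumerate}
\end{Theo}

\begin{proof}
Statement (1) is the case $r=1$, $m_1=1$, $F=0$ of Proposition \ref{PropImmersion}.

Assume that (2) fails. Then $\M(A,d)$ contains an irreducible closed surface $Y$ that meets $\M(A,d)^s$. Choose a finite surjective morphism $\psi: Y \to \PP^2$. The image under $\psi$ of the non-stable locus of $Y$ is a proper closed subset. Let $E$ be a smooth cubic that is not contained in it, and let $X$ be an irreducible component of $\psi^{-1}(E)$ that maps onto $E$. Then $X$ is a $\theta$-curve. By (1), we get a surjection $\PP^1 \to E$, which is impossible.

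By (2), there are finitely many $\theta$-curves with dimension vector $e \le d$, and only finitely many stable modules of such dimension vectors lie on none of them. Every point of $\M(A,d)$ is represented by a direct sum of stable modules. Hence $\M(A,d)$ is the union of the images of finitely many morphisms $\Sigma$, where $F$ is a direct sum of those remaining stable modules. These images are closed and irreducible, so every irreducible component is one of them. Statement (3) now follows from Proposition \ref{PropImmersion}.
\end{proof}

\begin{Cor} \label{CorMain}
If $A$ is Schur-tame, and in particular if $A$ is tame, then every irreducible component of every moduli space of semistable $A$-modules is a product of projective spaces. More generally, if some such component is not a product of projective spaces, then there is no bound on the number of parameters of the bricks of $A$.
\end{Cor}

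Distinct $\theta$-curves may meet. The same method shows that they cannot form a cycle.

\begin{Prop}
Under the assumptions of Theorem \ref{MainTheo}, the union $X$ of the $\theta$-curves in $\M(A,d)$ satisfies $H^1(X,\OO_X)=0$.
\end{Prop}

\begin{proof}
We apply Section 4 to the components of $X$. After replacing $\theta$ by a further multiple, we may assume that $H^1(X,L)=0$. For a general $f$, the section $c^f$ gives an exact sequence
$$0 \to \OO_X \to L|_X \to L|_{D(f)} \to 0.$$
The directional derivatives of $g \mapsto c^g$ at $f$ are sections of $L$ on $X$. By the proof of Proposition \ref{PropDominant}, they map onto the sections of $L|_{D(f)}$. So $H^1(X,\OO_X)$ embeds in $H^1(X,L)=0$.
\end{proof}

\section{Rings of semi-invariants of a tame algebra}

In this section, $A$ is tame. Let $Z$ be an irreducible component of $\rep(A,d)$ that contains a semistable module. The set $\M(Z) = \pi(Z^{ss})$ is an irreducible closed subvariety of $\M(A,d)$, but it need not be a component. To describe it, we use two known results, in which $\tau$ denotes the Auslander-Reiten translation. The first is due to Crawley-Boevey \cite[Theorem D]{CB1}. The second was deduced from it by Geiss, Labardini-Fragoso and Schr\"oer \cite{GLS} and by Plamondon and Yurikusa \cite{PY}; see also \cite{AI}.

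\begin{Theo} \label{TheoCited}
Let $A$ be tame.
\begin{enumerate}[$(1)$]
\item In each dimension, all but finitely many indecomposable modules $M$, up to isomorphism, satisfy $\tau M \cong M$.
\item Every weight is tame.
\end{enumerate}
\end{Theo}

By (2), we are in case (T), and there is no need to replace $\theta$ by a multiple. We use the notation of Section 4 for the finite list $X_1, \ldots, X_r$ of all $\theta$-curves with $d_i \le d$.

\begin{Lemma} \label{LemmaSplit}
There is a finite set $\mathcal{S}$ of stable modules such that every semistable module of dimension vector $d$ is isomorphic to
$$F \oplus M_{z_1}[e_1] \oplus \cdots \oplus M_{z_v}[e_v],$$
where $z_1, \ldots, z_v \in U$ and $F$ is semistable with all its stable factors in $\mathcal{S}$.
\end{Lemma}

\begin{proof}
Let $\mathcal{S}$ consist of the stable modules $M$ of dimension vector at most $d$, up to isomorphism, that are not of the form $M_z$ or that have $\tau M \not\cong M$. This set is finite by Theorems \ref{MainTheo} and \ref{TheoCited}. Let $M = M_z$ be outside $\mathcal{S}$, and let $S$ be stable. The Auslander-Reiten formulas give
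$$\dim \Ext^1(M,S) \le \dim \Hom(S,M), \qquad \dim \Ext^1(S,M) \le \dim \Hom(M,S).$$
Both extension groups vanish when $S \not\cong M$. Hence a semistable module of dimension vector $d$ is the direct sum of a module $F$ as in the statement and of modules that are each filtered by a single such $M$.

We also have $\dim \Ext^1(M,M) \le 1$. So the category of modules filtered by $M$ is uniserial, and has at most one indecomposable object of each length; see \cite{Gab}. It remains to see that $M_z[e]$ is indecomposable. Let $\psi: M_z[e] \to M$ be non-zero, and let $j$ be maximal such that $\psi$ is non-zero on $\mm_z^jM_z[e]$. If $j \ge 1$, then $\psi$ splits the extension $\mm_z^{j-1}\N/\mm_z^{j+1}\N \cong M_z[2]$, contrary to $(*)$. So $j=0$, and $\Hom(M_z[e],M)$ is one dimensional. As every non-zero summand of $M_z[e]$ maps onto $M$, we are done.
\end{proof}

\begin{Theo} \label{TheoTame}
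Let $A$ be tame, and let $Z$ be an irreducible component of $\rep(A,d)$ that contains a $\theta$-semistable module. Then
\begin{enumerate}[$(1)$]
\item The variety $\M(Z)$ is isomorphic to a product $\mathbf{P} = \prod_i \PP^{m_i}$.
\item If $k$ has characteristic zero, then there are positive integers $a_i$ and an isomorphism of graded rings
$$\bigoplus_{n \ge 0}\SI(Z)_{n\theta} \cong \bigoplus_{n \ge 0} H^0(\mathbf{P}, \OO((na_i)_i)).$$
In particular, this ring is normal and generated in degree one, and
$$\dim \SI(Z)_{n\theta} = \prod_i \binom{na_i+m_i}{m_i} \quad \text{for all } n \ge 0.$$
\end{enumerate}
\end{Theo}

\begin{proof}
Let $N \in Z$ be semistable and lie on no other irreducible component of $\rep(A,d)$. Such modules are dense in $Z$. Decompose $N$ as in Lemma \ref{LemmaSplit}, and let $m_i$ be the sum of the $e_j$ with $z_j \in U_i$. Let $\Sigma_N$ be the morphism of Section 5 attached to $F$ and to the curves with $m_i>0$.

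For each $j$, let $E_j$ run through the effective divisors of degree $e_j$ on the curve $U_i$ that contains $z_j$. The tuples $(E_j)$ form an irreducible variety, and the modules
$$F \oplus \bigoplus_j \N/\N(-E_j)$$
are the fibers of a vector bundle with an action of $A$ over it. Choosing bases at all the vertices, we get an irreducible family in $\rep(A,d)$. It contains $N$, which is obtained for $E_j = e_jz_j$, so it lies in $Z$. The stable factors of $\N/\N(-E_j)$ are the $M_z$ with $z \in E_j$, counted with multiplicities. So the image of this family under $\pi$ is dense in ${\rm Im}\,\Sigma_N$. Therefore,
$$\pi(N) \in {\rm Im}\,\Sigma_N \subseteq \M(Z).$$
The set ${\rm Im}\,\Sigma_N$ depends only on the $m_i$ and on the stable factors of $F$. Thus only finitely many such sets occur as $N$ varies. They are closed and their union is dense in the irreducible variety $\M(Z)$, so one of them is equal to $\M(Z)$. Now (1) follows from Proposition \ref{PropImmersion}.

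In characteristic zero, every semi-invariant on $Z$ extends to one of the same weight on $\rep(A,d)$. Hence the domain $R = \bigoplus_n \SI(Z)_{n\theta}$ is a homogeneous coordinate ring of $\M(Z) \cong \mathbf{P}$, and it embeds in $\bigoplus_n H^0(\mathbf{P},L^n)$. By Proposition \ref{PropImmersion}, the latter is the coordinate ring of a Segre-Veronese variety, and it is generated by the $c^g$. These lie in $R$, so the two rings coincide.
\end{proof}

Unlike Theorem \ref{MainTheo}, this result does not extend to Schur-tame algebras.

\begin{Exam}
Let $k$ have characteristic zero, let $K$ be the Kronecker quiver with arrows $\alpha,\beta: 1 \to 2$, and let $A = kK \otimes k[\epsilon]/(\epsilon^2)$. The central nilpotent element $\epsilon$ acts as zero on every brick. So the bricks are Kronecker modules, and $A$ is Schur-tame. For $\theta = (1,-1)$, the stable modules have dimension vector $(1,1)$ and form a single $\theta$-curve. For $d=(3,3)$, we get $\M(A,d) = \PP^3$, a module $N$ being sent to the binary cubic $\det(xN(\alpha)+yN(\beta))$.

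The open subset of $\rep(A,d)$ on which $N(\alpha)$ is invertible is the product of $\GL_3$ with the variety of commuting pairs $(T,\epsilon)$ of $3 \times 3$ matrices with $\epsilon^2=0$. The pairs with $\epsilon=0$ and the pairs with ${\rm rank}\,\epsilon=1$ form two irreducible sets of dimension $9$. Let $Z$ be the component of $\rep(A,d)$ given by the second one. A matrix $T$ that commutes with such an $\epsilon$ acts by the same scalar on ${\rm Im}\,\epsilon$ and on $k^3/{\rm Ker}\,\epsilon$, and its third eigenvalue is arbitrary. Hence $\M(Z)$ is the surface of cubics with a multiple root, which is singular along a twisted cubic.
\end{Exam}

The bricks $J^w$ in the proof of Proposition \ref{PropSurj} are not known to be stable for any weight when they are built from several points. For this reason, condition (B) bounds the number of parameters of all bricks. We do not know whether the stable ones would suffice, nor whether a converse holds.

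\begin{Ques}
Are all components of all moduli spaces of $A$ products of projective spaces if and only if $\dim \M(A,d)^s \le 1$ for all $d$ and all $\theta$?
\end{Ques}

\end{document}
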